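\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\ip[2]{\langle{#1},{#2}\rangle}
\newcommand\pl{\partial}
\newcommand\dd{{\mathrm d}}
\newcommand\dt{\delta}
\newcommand\af{\alpha}
\newcommand\bt{\beta}
\newcommand\gm{\gamma}
\newcommand\ld{\lambda}
\newcommand\vep{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\Sm{\Sigma}
\newcommand\Gm{\Gamma}
\newcommand\Dt{\Delta}
\newcommand\BR{\mathbb{R}}
\newcommand\ol{\overline}
\newcommand\PT{P^{[2]}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\rank}{rank}

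\begin{document}

\title{Stability of Area-Decreasing Minimal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that minimal graphs of area-decreasing maps are stable in every dimension and codimension. This is the infinitesimal form of the minimizing property conjectured by M.-T.~Wang in 2003. Earlier two-dilation criteria reach this class only in rank at most two. The proof rests on a superharmonic logarithmic determinant \eqref{log_det} that couples the Gauss map to a Jacobi field. We also disprove the existence part of Wang's conjecture for all dimensions $n\geq3$ and codimensions $m\geq2$, using a dimension-free criterion for a minimal graph to be uniquely area-minimizing.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi_1$ and $\pi_2$ be the orthogonal projections of $\BR^{n+m}=\BR^n\times\BR^m$ onto its two factors. As in \cite{TW04}, they determine the parallel symmetric tensor
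\begin{align}
S(X,Y) &= \ip{\pi_1X}{\pi_1Y}-\ip{\pi_2X}{\pi_2Y} ~. \label{defS}
\end{align}
Let $\Om\subset\BR^n$ be a domain. The graph $\Sm$ of a $C^2$ map $f:\Om\to\BR^m$ is minimal exactly when $f$ solves the minimal surface system
\begin{align}
\sum_{i,j}g^{ij}\,\pl_i\pl_jf=0 ~,\qquad g_{ij}=\dt_{ij}+\ip{\pl_if}{\pl_jf} ~. \label{MSS}
\end{align}
Such a solution is real analytic.

Denote by $\ld_1\geq\ld_2\geq\cdots\geq0$ the singular values of $\dd f$ at a point, with $\ld_i=0$ for $i>\min\{n,m\}$. If $\{u_i\}$ and $\{v_\af\}$ are the corresponding orthonormal bases of $\BR^n$ and $\BR^m$, then
\begin{align}
e_i=\frac{u_i+\ld_iv_i}{\sqrt{1+\ld_i^2}}\quad(i\leq n) ~,\qquad
\nu_\af=\frac{v_\af-\ld_\af u_\af}{\sqrt{1+\ld_\af^2}}\quad(\af\leq m) \label{frame}
\end{align}
are orthonormal bases of the tangent and normal spaces. Put $s_i=\frac{1-\ld_i^2}{1+\ld_i^2}$ and $c_i=\frac{2\ld_i}{1+\ld_i^2}$, so that $s_i^2+c_i^2=1$. Then
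\begin{align}
S(e_i,e_j)=s_i\dt_{ij} ~,\quad S(e_i,\nu_\af)=-c_i\dt_{i\af} ~,\quad S(\nu_\af,\nu_\bt)=-s_\af\dt_{\af\bt} ~. \label{Sld}
\end{align}

Let $A$ be the second fundamental form of $\Sm$ and $A^\xi$ the shape operator of a normal vector $\xi$. Define $B$ on the normal bundle by $\ip{B\xi}{\eta}=\ip{A^\xi}{A^\eta}$. A minimal graph is \emph{stable} if
\[ \int_\Sm |\nabla V|^2-\ip{BV}{V}\geq0 \]
for all compactly supported normal fields $V$. A compact domain in $\Sm$ with smooth boundary is \emph{strictly stable} if the first Dirichlet eigenvalue of $-\Dt-B$ on it is positive.

\subsection{Area-Decreasing Minimal Graphs}

When $m=1$, minimal graphs are stable, and over convex domains they exist, are unique, and minimize area. Lawson and Osserman \cite{LO77} showed that these properties fail in higher codimension. Wang proposed to recover them within the following class, which contains all scalar functions.

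\begin{defn}
The map $f$ is \emph{area-decreasing} if $\ld_1\ld_2<1$ at every point. It is \emph{area-nonincreasing} if $\ld_1\ld_2\leq1$ at every point.
\end{defn}

\begin{conj}[{\cite[Conjecture 3.5]{W03r}}]
Let $\Om$ be a convex $C^2$ domain and let $\phi:\ol\Om\to\BR^m$ be area-decreasing.
\begin{enumerate}
\item[(a)] The system \eqref{MSS} has a smooth solution equal to $\phi$ on $\pl\Om$.
\item[(b)] The solution minimizes volume, and is unique among area-decreasing maps with these boundary values.
\end{enumerate}
\end{conj}

The first test of (b) is whether area-decreasing solutions are stable. Our main theorem says that they always are.

\begin{thm} \label{main1}
Let $f:\Om\subset\BR^n\to\BR^m$ solve \eqref{MSS}, with $n$, $m$ and $\Om$ arbitrary. If $f$ is area-nonincreasing, its graph is stable. If $f$ is area-decreasing, every compact domain with smooth boundary in its graph is strictly stable.
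\end{thm}

Suppose that $\rank\dd f\leq d$, where $d\geq2$. Lee and Wang \cite{LW03,LW08} proved stability when $\ld_1\leq1$, and when $\ld_1\ld_2\leq\frac1{d-1}$. Lee and Tsui \cite{LT14} proved it whenever the area integrand is convex at $\dd f$, which covers $\ld_1\ld_2\leq\frac1{\sqrt{d-1}}$. Recently Tsai and Wang \cite{TW26} constructed a closed form adapted to a minimal graph, and Chen and Lien \cite{CL26} showed that it is a calibration if and only if $\sum_i\frac{\ld_i^2}{1+\ld_i^2}\leq1$. Each of these conditions implies $\ld_1\ld_2\leq1$, and each is strictly more restrictive when $d\geq3$. Thus, in Euclidean space, Theorem \ref{main1} contains the stability conclusions of all these works.

\begin{rmk}
Convexity cannot give Theorem \ref{main1}. For an $\BR^m$-valued variation $Z$, put $z_{i\af}=\ip{D_{e_i}Z}{\nu_\af}$. The second variation of area has density
\[ \sum_{i,\af}z_{i\af}^2+\sum_{i\neq j}\ld_i\ld_j(z_{ii}z_{jj}-z_{ij}z_{ji}) ~; \]
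see \cite[Section 4]{LW08}. For singular values $(\ld,\ld^{-1},\ld^{-1})$ and $z=\mathrm{diag}(-2,1,1)$, this equals $2\ld^{-2}-2$. It is negative for every $\ld>1$, and stays negative at nearby area-decreasing singular values.
\end{rmk}

Theorem \ref{main1} gives the following local form of (b).

\begin{cor} \label{cor_local}
Let $\Om$ be bounded with smooth boundary, and let $f$ be a solution of \eqref{MSS} that is smooth and area-decreasing on $\ol\Om$.
\begin{enumerate}
\item In some neighborhood of $\ol\Sm$, the graph has strictly less area than any other integral current homologous to it there.
\item For boundary data close to $f|_{\pl\Om}$ in $C^{2,\af}$, the Dirichlet problem has exactly one solution close to $f$ in $C^{2,\af}$.
\end{enumerate}
\end{cor}

The method comes from Tsai, Tsui and Wang \cite{TTW23,TTW22}. They control the two-positivity of a tensor along the mean curvature flow through the logarithmic determinant of the endomorphism it induces on two-vectors. We apply this idea to a tensor that contains the unknown Jacobi field. The argument has three steps.
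\begin{enumerate}
\item Let $Q$ be the restriction of $-S$ to the \emph{normal} bundle. Since
\[ s_\af+s_\bt=\frac{2(1-\ld_\af^2\ld_\bt^2)}{(1+\ld_\af^2)(1+\ld_\bt^2)} ~, \]
$Q$ is two-positive exactly when $f$ is area-decreasing. For an eigensection $V$ of $-\Dt-B$ with non-positive eigenvalue, we form $P=Q-V\otimes V$.
\item We show that $\log\det\PT$ is superharmonic wherever $P$ is two-positive. The tensor $P$ is not diagonal in the frame \eqref{frame}. An inertia count shows that its eigenvalues nevertheless satisfy the inequality that $s_\af$ satisfies when $V=0$.
\item If $V$ vanishes on the boundary, the minimum principle keeps $Q-\tau V\otimes V$ two-positive for every $\tau>0$. This forces $V=0$.
\end{enumerate}

\subsection{The Dirichlet Problem}

Part (a) of the conjecture is true when $m=1$ \cite{JS68} and when $n=2$ \cite[Theorem 7.2]{O86}. It is also known under smallness assumptions involving the second derivatives of $\phi$ \cite{W04,DJX23}. We show that it is false in all the remaining dimensions and codimensions, even when $\ld_1\ld_2$ vanishes identically.

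\begin{thm} \label{main2}
Let $n\geq3$ and $m\geq2$. There are a bounded, uniformly convex domain $\Om\subset\BR^n$ with real analytic boundary and a real analytic map $\phi:\ol\Om\to\BR^m$ with $\rank\dd\phi\equiv1$ for which \eqref{MSS} has no solution $f\in C^2(\Om)\cap C^0(\ol\Om)$ with $f=\phi$ on $\pl\Om$.
\end{thm}

The non-existence theorem of \cite{LO77} needs $n\geq4$ and large multiples of homotopically non-trivial maps between spheres. Our example has no topological obstruction. Its boundary spans just one minimal submanifold, which is a smooth ball, and that ball folds over $\Om$. Related phenomena are the non-injective harmonic extensions of Laugesen \cite{L96} and the vertical parts of minimizing Cartesian currents found by Mooney and Savin \cite{MS24}. The uniqueness needed for the example comes from the next theorem.

\begin{thm} \label{main3}
Let $\Om\subset\BR^n$ be convex, with $B_r\subset\Om\subset B_R$ for two concentric balls. Let $f$ solve \eqref{MSS} with $\ld_1\leq L$, where
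\begin{align}
L^2<\frac{r}{r+2R} ~. \label{Lbound}
\end{align}
Let $\Gm$ be the graph of $f$ over $\pl\Om$. Then every stationary $n$-varifold in $\BR^{n+m}\setminus\Gm$ with bounded support is supported in $\Sm$. In particular, $\Sm$ is the unique area-minimizing integral current with its boundary, and $f$ is the only solution in $C^2(\Om)\cap C^0(\ol\Om)$ with its boundary values.
\end{thm}

On a ball, \eqref{Lbound} reads $L<1/\sqrt3$, whatever the dimension and codimension. In rank at least five, this admits singular values outside the calibrated range of \cite{TW26,CL26}. The uniqueness theorems of \cite{LW08,LOT19,LYZ23} compare two solutions that both satisfy a bound on their singular values, whereas here the competitor is arbitrary.

Theorem \ref{main2} refutes the conjecture as stated. One question is left open. We do not prove that every area-decreasing solution of rank at least three is \emph{globally} minimizing, or unique among area-decreasing solutions.

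Section 2 contains the differential inequality for the logarithmic determinant and the resulting bound for Jacobi fields. Section 3 contains a two-point maximum principle. The theorems above are proved in Section 4.

\section{Elliptic Equations}

In this section $\Sm$ is a minimal graph and $m\geq2$. We write $\nabla$ for the induced connections, and identify symmetric tensors with endomorphisms. A symmetric tensor is \emph{two-positive} if the sum of its two smallest eigenvalues is positive.

The equations for $Q=-S|_{N\Sm}$ are the normal bundle versions of those in \cite{TW04}. Since $S$ is parallel, for normal vectors $\xi,\eta$ we have
\begin{align}
(\nabla_kQ)(\xi,\eta)=S(A^\xi e_k,\eta)+S(\xi,A^\eta e_k) ~. \label{gradQ}
\end{align}
In the same way, the mixed part $K(X,\eta)=S(X,\eta)$, with $X$ tangent, satisfies
\[ (\nabla_kK)(X,\eta)=S(A(e_k,X),\eta)-S(X,A^\eta e_k) ~. \]
The Codazzi equation and minimality give $\sum_k(\nabla_kA)(e_k,\cdot)=0$. Also $\sum_kA(e_k,A^\xi e_k)=B\xi$. Differentiating \eqref{gradQ} therefore yields
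\begin{align}
-(\Dt Q)(\xi,\xi)=2Q(B\xi,\xi)+2\sum_kS(A^\xi e_k,A^\xi e_k) ~. \label{lapQ}
\end{align}

Let $V$ be a normal field with
\begin{align}
\Dt V+BV=-\mu V \quad\text{for a constant }\mu\leq0 ~, \label{eigen}
\end{align}
and set $P=Q-V\otimes V$. By \eqref{lapQ} and \eqref{eigen},
\begin{align*}
-(\Dt P)(\xi,\xi)&=2P(B\xi,\xi)-2\mu\ip V\xi^2\\
&\quad+2\sum_k\left[S(A^\xi e_k,A^\xi e_k)+\ip{\nabla_kV}{\xi}^2\right] ~.
\end{align*}
Suppose that $\xi$ is a unit eigenvector of $P$ with eigenvalue $p$. Put $a_k=A^\xi e_k$ and $y_k=\ip{\nabla_kV}\xi$. Then $P(B\xi,\xi)=p\sum_k|a_k|^2$, and hence
\begin{align}
-(\Dt P)(\xi,\xi)&\geq2\sum_k\left[S(a_k,a_k)+p|a_k|^2+y_k^2\right] ~, \label{lapP}\\
(\nabla_kP)(\xi,\xi)&=2S(a_k,\xi)-2\ip V\xi y_k ~. \label{gradP}
\end{align}

\subsection{An Algebraic Lemma}

The following lemma compares the right hand sides of \eqref{lapP} and \eqref{gradP}.

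\begin{lem} \label{lem_alg}
Let $Q$ be a symmetric $m\times m$ matrix with eigenvalues in $(-1,1]$, let $C=\sqrt{1-Q^2}$, and let $V\in\BR^m$. Suppose that $P=Q-VV^T$ is two-positive and that $P\xi=p\xi$ with $|\xi|=1$. Then $-1<p\leq1$. Moreover, for any $a\in\BR^m$ and $y\in\BR$ there is $t\in\BR$ such that
\begin{align}
\ip{C\xi}a+\ip V\xi y=\sqrt{1-p^2}\;t
\quad\text{and}\quad
\ip{(Q+p)a}a+y^2\geq2pt^2 ~. \label{alg}
\end{align}
\end{lem}

\begin{proof}
The eigenvalues of $P$ are at most $1$, so two-positivity gives $p>-1$. If $p=1$, then $Q\xi=\xi$ and $\ip V\xi=0$. In this case $C\xi=0$, and we take $t=0$.

Let $|p|<1$. We may assume that $p\neq0$ and that $M_0=Q+p$ is invertible. Indeed, replace $(Q,V)$ by $((1-\vep)Q+\vep,\sqrt{1-\vep}\,V)$. This preserves the hypotheses and the vector $\xi$, it achieves both conditions for all small $\vep>0$, and \eqref{alg} passes to the limit.

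The matrix $P+p-2p\,\xi\xi^T$ annihilates $\xi$. On $\xi^\perp$ it is positive, by two-positivity. Since $Q\geq P$,
\begin{align}
M_0-2p\,\xi\xi^T\geq0 ~. \label{M0}
\end{align}
On $\BR^m\oplus\BR$, define
\[ M=\begin{pmatrix}M_0&0\\0&1\end{pmatrix} ~,\qquad z=\frac{1}{\sqrt{1-p^2}}\begin{pmatrix}C\xi\\ \ip V\xi\end{pmatrix} ~. \]
The assertion \eqref{alg} says that $M-2p\,zz^T\geq0$. We have $C^2=(1-p^2)-(Q-p)(Q+p)$ and $\ip{(Q-p)\xi}\xi=\ip V\xi^2$. Hence
\begin{align} \begin{split}
z^TM^{-1}z&=\frac{(1-p^2)\,\xi^TM_0^{-1}\xi-\ip{(Q-p)\xi}\xi+\ip V\xi^2}{1-p^2}\\
&=\xi^TM_0^{-1}\xi ~.
\end{split} \label{same} \end{align}

Let $n_-$ denote the number of negative eigenvalues, and put $\kappa=1/(2p)$. Taking the two Schur complements in $\left(\begin{smallmatrix}M&z\\z^T&\kappa\end{smallmatrix}\right)$ gives
\[ n_-(M-2p\,zz^T)=n_-(M)+n_-(\kappa-z^TM^{-1}z)-n_-(\kappa) ~. \]
The same formula holds for $(M_0,\xi)$. The two right hand sides agree, by \eqref{same} and $n_-(M)=n_-(M_0)$. Thus \eqref{M0} implies $n_-(M-2p\,zz^T)=0$.
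\end{proof}

\subsection{The Logarithmic Determinant of $\PT$}

Define $\PT$ on $\Lambda^2N\Sm$ by $\PT(\xi\wedge\eta)=P\xi\wedge\eta+\xi\wedge P\eta$. It is positive exactly when $P$ is two-positive. If $p_1,\ldots,p_m$ are the eigenvalues of $P$, then
\begin{align}
\log\det\PT=\sum_{\af<\bt}\log(p_\af+p_\bt) ~. \label{log_det}
\end{align}

\begin{prop} \label{prop_logdet}
Let $V$ satisfy \eqref{eigen}. Wherever $P=Q-V\otimes V$ is two-positive,
\[ -\Dt\log\det\PT\geq\frac1{m(m-1)}\left|\nabla\log\det\PT\right|^2 ~. \]
\end{prop}

\begin{proof}
Fix a point and an orthonormal eigenbasis $\{\xi_\af\}$ of $P$ there. For a tangent vector $a=\sum a_ie_i$, let $\hat a=\sum_{i\leq\min\{n,m\}}a_i\nu_i$. By \eqref{Sld} and $p_\af>-1$,
\[ S(a,a)+p_\af|a|^2\geq\ip{(Q+p_\af)\hat a}{\hat a} ~,\qquad S(a,\xi_\af)=-\ip{C\xi_\af}{\hat a} ~. \]
Put $\gm_\af=\sqrt{1-p_\af^2}$. Lemma \ref{lem_alg}, applied to \eqref{lapP} and \eqref{gradP}, provides numbers $t_{\af k}$ with
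\begin{align}
-(\Dt P)_{\af\af}\geq4p_\af\sum_kt_{\af k}^2 ~,\qquad(\nabla_kP)_{\af\af}=-2\gm_\af t_{\af k} ~. \label{model}
\end{align}

For $\af<\bt$, write $\sigma_{\af\bt}=p_\af+p_\bt$ and let $G_{\af\bt}$ be the vector with components $(\nabla_kP)_{\af\af}+(\nabla_kP)_{\bt\bt}$. As in \cite[Lemma 3.1]{TTW22}, we use the identity
\begin{align*}
&2\sigma_{\af\bt}(p_\af x^2+p_\bt y^2)+(\gm_\af x+\gm_\bt y)^2\\
&\qquad=\sigma_{\af\bt}^2(x^2+y^2)+(\gm_\bt x+\gm_\af y)^2 ~.
\end{align*}
Its right hand side is non-negative. With \eqref{model}, this gives
\begin{align}
-\frac{(\Dt P)_{\af\af}+(\Dt P)_{\bt\bt}}{\sigma_{\af\bt}}+\frac{|G_{\af\bt}|^2}{2\sigma_{\af\bt}^2}\geq0 ~. \label{pair}
\end{align}

For a positive endomorphism $\mathcal P$,
\[ -\Dt\log\det\mathcal P=-\tr(\mathcal P^{-1}\Dt\mathcal P)+\sum_k\tr\left((\mathcal P^{-1}\nabla_k\mathcal P)^2\right) ~. \]
Take $\mathcal P=\PT$, which is diagonal in the basis $\xi_\af\wedge\xi_\bt$. The off-diagonal entries of $\nabla_k\mathcal P$ contribute non-negative terms to the last sum. Dropping them and using \eqref{pair}, we find
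\[ -\Dt\log\det\PT\geq\frac12\sum_{\af<\bt}\frac{|G_{\af\bt}|^2}{\sigma_{\af\bt}^2} ~. \]
Since $\nabla\log\det\PT=\sum_{\af<\bt}G_{\af\bt}/\sigma_{\af\bt}$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{A Bound for Jacobi Fields}

Where $f$ is area-decreasing, define a norm on the normal space by
\[ \|V\|^2=\max_\Pi\frac{|V^\Pi|^2}{\tr_\Pi Q} ~. \]
Here $\Pi$ ranges over the normal two-planes, and $V^\Pi$ is the orthogonal projection of $V$ to $\Pi$. Then $Q-V\otimes V$ is two-positive if and only if $\|V\|<1$.

\begin{prop} \label{prop_max}
Let $D$ be a compact domain with boundary in a minimal graph, and suppose that $f$ is area-decreasing on $D$. If $V$ is continuous on $D$ and satisfies \eqref{eigen} in the interior, then $\max_D\|V\|=\max_{\pl D}\|V\|$.
\end{prop}

\begin{proof}
By scaling, it suffices to show that $\|V\|<1$ on $\pl D$ implies $\|V\|<1$ on $D$. Let $P_\tau=Q-\tau V\otimes V$ for $\tau\in[0,1]$. On $\pl D$ we have $P_\tau\geq P_1$, so $\det P_\tau^{[2]}\geq\dt>0$ there, with $\dt$ independent of $\tau$.

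The set of $\tau$ for which $P_\tau$ is two-positive on $D$ is open and contains $0$. For such $\tau$, Proposition \ref{prop_logdet} applied to $\sqrt\tau\,V$ gives $\det P_\tau^{[2]}\geq\dt$ on $D$. All eigenvalues of $P_\tau^{[2]}$ are at most $2$, so the smallest is at least $2^{1-\binom m2}\dt$. The set is therefore closed as well, and it contains $\tau=1$.
\end{proof}

\section{A Two-Point Maximum Principle}

In this section we compare a minimal submanifold with a stationary varifold by means of the function
\[ \Phi(X,Y)=-S(Y-X,Y-X) ~. \]
Doubling of variables is a standard device; see \cite{B14} for geometric applications. The next lemma is what makes it work for $\Phi$ in any codimension.

\begin{lem} \label{lem_planes}
Any two $n$-planes $T,T'\subset\BR^{n+m}$ have orthonormal bases $\{e_k\}$ and $\{e_k'\}$ with $\sum_kS(e_k'-e_k,e_k'-e_k)\leq0$.
\end{lem}

\begin{proof}
Regard $S$ as the reflection $2\pi_1-1$. Choose orthonormal bases $\{e_k\}$ of $T$ and $\{e_k''\}$ of $S(T')$ with $\ip{e_k}{e_l''}=\dt_{kl}\cos\theta_k$ and $\cos\theta_k\geq0$. Put $e_k'=Se_k''$. Let $E$ be the sum of the orthogonal projections onto $T$ and $S(T')$. Its $n$ largest eigenvalues are $1+\cos\theta_k$. Since $\pi_1$ has rank $n$, Ky Fan's inequality gives $\tr(\pi_1E)\leq n+\sum_k\cos\theta_k$. Therefore
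\[ \sum_kS(e_k'-e_k,e_k'-e_k)=2\tr(\pi_1E)-2n-2\sum_k\cos\theta_k\leq0 ~. \qedhere \]
\end{proof}

Let $\Gm$ be compact, and let $W$ be a stationary $n$-varifold in $\BR^{n+m}\setminus\Gm$ with bounded support. Put $Z=\spt W\cup\Gm$, a compact set. The following fact is well known \cite{AS96,Wh10}, and we recall its short proof.

\begin{lem} \label{lem_varifold}
Suppose that $u$ is smooth near $Y_0\in Z\setminus\Gm$ and that $u|_Z$ has a local maximum at $Y_0$. Then $\tr_{T'}D^2u(Y_0)\leq0$ for some $n$-plane $T'$.
\end{lem}

\begin{proof}
Suppose not. After subtracting $|Y-Y_0|^4$, the maximum is strict, and $\tr_{T'}D^2u>0$ for all $T'$ in a small ball about $Y_0$. Take $c$ slightly below $u(Y_0)$. Let $\chi$ be smooth and non-decreasing, and positive exactly on $(c,\infty)$. The field $\chi(u)Du$ vanishes on $Z$ near the boundary of the ball, so it can be cut off there. Its divergence along any $n$-plane is non-negative in the ball and positive near $Y_0$. This contradicts stationarity.
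\end{proof}

Applying the lemma to a linear function plus $\vep|Y|^2$ shows that $Z$ lies in the convex hull of $\Gm$.

\begin{prop} \label{prop_two}
Let $N$ be a bounded, embedded, $n$-dimensional minimal submanifold such that $\pl N=\ol N\setminus N$ is compact. The maximum of $\Phi$ on $\ol N\times Z$ is attained at a pair $(X,Y)$ with $X\in\pl N$ or $Y\in\Gm$.
\end{prop}

\begin{proof}
Otherwise, for small $\vep>0$, the function $\Phi+\vep|Y|^2$ attains its maximum at some $(X_0,Y_0)\in N\times(Z\setminus\Gm)$. Parametrize $N$ near $X_0$ by $X(z)=X_0+z+\frac12A(z,z)+O(|z|^3)$, with $z\in T=T_{X_0}N$. Set
\[ F(z,Y)=\Phi(X(z),Y)+\vep|Y|^2-\tfrac\vep2|z|^2 ~. \]
The function $F(\cdot,Y_0)$ has a non-degenerate maximum at $0$. By the implicit function theorem, the maximum $u(Y)$ of $F(\cdot,Y)$ over small $z$ is smooth near $Y_0$. Moreover, $u|_Z$ has a local maximum at $Y_0$.

Take $T'$ from Lemma \ref{lem_varifold} and bases from Lemma \ref{lem_planes}. We have $u(Y_0+\tau e_k')\geq F(\tau e_k,Y_0+\tau e_k')$, with equality at $\tau=0$. Differentiating twice and summing over $k$ gives
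\begin{align*}
0\geq\tr_{T'}D^2u&\geq-2\sum_kS(e_k'-e_k,e_k'-e_k)\\
&\quad+2S\Big(Y_0-X_0,\sum_kA(e_k,e_k)\Big)+n\vep ~.
\end{align*}
The first term is non-negative, and the second vanishes by minimality. This is a contradiction.
\end{proof}

\section{Proof of the Main Theorems}

Theorem \ref{main1} is proved in the first two subsections. We then prove Theorem \ref{main3}, and use it to prove Theorem \ref{main2}.

\subsection{Strict Stability}

We may assume $m\geq2$, by regarding a scalar function as a map into $\BR^2$. Let $f$ be area-decreasing on a compact domain $D$ with smooth boundary, and let $V\not\equiv0$ be a first Dirichlet eigensection of $-\Dt-B$ on $D$. If its eigenvalue were non-positive, Proposition \ref{prop_max} would give $V\equiv0$. Hence $D$ is strictly stable. This proves Theorem \ref{main1} for area-decreasing maps.

In the setting of Corollary \ref{cor_local}, the same argument applies with $D=\ol\Sm$. Part (1) is then White's theorem \cite{Wh94} that a compact, embedded, strictly stable minimal submanifold is uniquely homologically area-minimizing in some neighborhood of itself. For part (2), the linearized Dirichlet problem for \eqref{MSS} is Fredholm of index zero. The normal part of an element of its kernel is a Jacobi field vanishing on the boundary, so the kernel is trivial. The inverse function theorem applies.

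\subsection{The Borderline Case}

Suppose now that $\ld_1\ld_2\leq1$ on the connected set $\Om$, with equality somewhere. We show that the graph splits into factors covered by \cite[Theorems A and C]{LW08}. Those theorems give stability when $\ld_1\leq1$, and when $\rank\dd f\leq2$ and $\ld_1\ld_2\leq1$.

\subsubsection{Propagation of Equality}
Let $\sigma=s_1+s_2\geq0$, and write $h_{\af kl}=\ip{A(e_k,e_l)}{\nu_\af}$. Fix a point $X_0$ and extend the $\nu_\af$ by parallel transport along radial geodesics. The function $q=Q(\nu_1,\nu_1)+Q(\nu_2,\nu_2)$ satisfies $q\geq\sigma$, with equality at $X_0$. Put $a_k=h_{1k1}$ and $b_k=h_{2k2}$. By \eqref{gradQ} and \eqref{lapQ}, at $X_0$ we have $\nabla_kq=-2(c_1a_k+c_2b_k)$ and
\begin{align}
-\Dt q=2\sum_{k,l}\left[(s_1+s_l)h_{1kl}^2+(s_2+s_l)h_{2kl}^2\right] ~. \label{lapq}
\end{align}
Only the coefficient of $a_k^2$ can be negative, and
\[ c_1^2(s_1a_k^2+s_2b_k^2)=s_1(c_1a_k-c_2b_k)(c_1a_k+c_2b_k)+\sigma(1-s_1s_2)b_k^2 ~. \]
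On the set $\{\sigma<1\}$ we have $c_1>0$. There we obtain $\Dt q\leq C|\nabla q|$ at $X_0$, with $C$ locally bounded. The strong maximum principle in Calabi's barrier form \cite{C58} shows that the zero set of $\sigma$ is open. Hence $\sigma\equiv0$.

Now $q$ has a minimum at $X_0$, for every choice of $X_0$, and $c_1=c_2>0$. Thus $\nabla q=0$ and $\Dt q\geq0$ at $X_0$. By \eqref{lapq}, $\Dt q=0$ and
\begin{align}
h_{1k1}=-h_{2k2} ~,\qquad(s_\af+s_l)h_{\af kl}=0\quad(\af\leq2,\ l\neq\af) ~. \label{eq1}
\end{align}
For $\af\leq2<l\leq m$, rotate $\nu_\af$ toward $\nu_l$ through the angle $\vep z_k$, where $z_k$ is a geodesic normal coordinate at $X_0$. The new function $q$ still has a minimum at $X_0$. Its Laplacian there is $4\vep(\nabla_kQ)(\nu_\af,\nu_l)+O(\vep^2)$. The linear term must vanish, so
\begin{align}
c_lh_{\af kl}+c_\af h_{lk\af}=0\quad(\af\leq2<l\leq m) ~, \label{eq2}
\end{align}
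where the first term is absent if $l>n$.

\subsubsection{Splitting}
If $s_2\equiv0$, then $\ld_1\equiv1$ and the graph is stable. Otherwise, choose a connected open set $O$ on which $s_2>0$ and has constant multiplicity $j$. Let $I=\{1,\ldots,j+1\}$. Any of $\nu_2,\ldots,\nu_{j+1}$ can serve as $\nu_2$. Therefore \eqref{eq1} and \eqref{eq2} give
\begin{align}
h_{ikl}=0 \quad\text{and}\quad h_{lki}=0\qquad(i\in I,\ l\notin I) \label{eq3}
\end{align}
on $O$.

By \eqref{eq3}, the covariant derivatives of $Q$ and of $S|_{T\Sm}$ have no components between $I$ and its complement. Hence the eigenbundles spanned by $\{e_i\}_{i\in I}$ and by $\{\nu_i\}_{i\in I}$ are parallel. Using \eqref{eq3} again, their sum is a constant subspace of $\BR^{n+m}$. It equals $E_1\oplus E_2$, where $E_1$ and $E_2$ are spanned by $\{u_i\}_{i\in I}$ and $\{v_i\}_{i\in I}$. Thus $\dd f$ maps $E_1$ to $E_2$ and $E_1^\perp$ to $E_2^\perp$. This holds on $O$, and then on $\Om$ by analyticity. So locally $f(x',x'')=(f'(x'),f''(x''))$ with $x'\in E_1$, and both factors have minimal graphs.

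If $j=1$, then $E_1$ is a plane, and $|\det\dd f'|=1$ on $O$, hence everywhere.

If $j\geq2$, we claim that $\dd f'$ is constant. For distinct $\bt,\gm\in I\setminus\{1\}$, equations \eqref{eq1} and \eqref{eq2} say that
\[ h_{\bt k\gm}=0 ~,\qquad h_{\bt k\bt}=-a_k ~,\qquad h_{1k\bt}=-h_{\bt k1} ~. \]
Hence $a_\bt=-h_{\gm\gm\bt}=0$ and $h_{1\bt\bt}=a_1$. Minimality and \eqref{eq3} then give $(j+1)a_1=0$, so all $a_k$ vanish. It follows that $h_{\bt kl}=0$ for $l\neq1$, and $h_{\bt11}=-a_\bt=0$. Thus $A^{\nu_\bt}=0$, and then $A^{\nu_1}=0$. The claim follows on $O$, and on $\Om$ by analyticity.

In both cases the first factor is stable, and $\dd f'$ has a singular value at least $1$ at every point. So all singular values of $\dd f''$ are at most $1$, and the second factor is stable too. For a compactly supported normal field $V=V'+V''$,
\begin{align*}
|\nabla V|^2-\ip{BV}V&\geq\left(|\nabla'V'|^2-\ip{B'V'}{V'}\right)\\
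&\quad+\left(|\nabla''V''|^2-\ip{B''V''}{V''}\right) ~.
\end{align*}
The volume form is locally a product. By Fubini's theorem along the slices $x''=\mathrm{const}$ and $x'=\mathrm{const}$, respectively, both terms have non-negative integral. Theorem \ref{main1} is proved.

\subsection{Uniqueness}

We prove Theorem \ref{main3}. Assume that the balls are centered at $0$, that $f(0)=0$, and that $L>0$. Let $W$ be the varifold and $Z=\spt W\cup\Gm$. By the convex hull property, $Z\subset\ol\Om\times\BR^m$.

For $\rho\geq0$, the dilated submanifold $\Sm_\rho=(1+\rho)\Sm$ is the minimal graph of the $L$-Lipschitz map $f_\rho(x)=(1+\rho)f(x/(1+\rho))$. By convexity, the boundary of its domain is at distance at least $\rho r$ from $\ol\Om$. Also $|f_\rho-f|\leq2LR\rho$ on $\ol\Om$. Let
\[ \Lambda(\rho)=\max_{\ol\Sm_\rho\times Z}\Phi ~. \]
This is a continuous, non-negative function of $\rho$. For $X=(x,f_\rho(x))$ and $Y=(\tilde x,y)\in Z$,
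\begin{align} \begin{split}
\Phi(X,Y)&\leq\big(|y-f_\rho(\tilde x)|+L|x-\tilde x|\big)^2-|x-\tilde x|^2\\
&\leq\frac{\big(|y-f(\tilde x)|+2LR\rho\big)^2}{1-L^2} ~.
\end{split} \label{upper} \end{align}
Put $C_1=4L^2R^2/(1-L^2)$ and $C_2=(1-L^2)r^2/L^2$. Condition \eqref{Lbound} is equivalent to $C_1<C_2$.

Fix $\rho>0$ and take a maximizing pair $(X,Y)$ from Proposition \ref{prop_two}. If $Y\in\Gm$, then \eqref{upper} gives $\Lambda(\rho)\leq C_1\rho^2$. If $X\in\pl\Sm_\rho$, put $\ell=|x-\tilde x|\geq\rho r$ and $b=|y-f_\rho(x)|$, so that $b\geq\ell$. Move $x$ a small fraction $\tau$ of the way toward $\tilde x$. By maximality,
\[ (b-\tau L\ell)^2-(1-\tau)^2\ell^2\leq b^2-\ell^2 ~. \]
Letting $\tau\to0$ gives $\ell\leq Lb$. Hence $\Lambda(\rho)=b^2-\ell^2\geq C_2\rho^2$.

The continuous function $\Lambda(\rho)/\rho^2$ on $(0,\infty)$ therefore omits the interval $(C_1,C_2)$. By \eqref{upper}, it is less than $C_2$ for large $\rho$. So it is at most $C_1$ for all $\rho$, and $\Lambda(0)=0$. Taking $x=\tilde x$ shows that $y=f(\tilde x)$ for every $(\tilde x,y)\in Z$.

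This applies to the graph of any other solution in $C^2(\Om)\cap C^0(\ol\Om)$. It also applies to any area-minimizing integral current with the same boundary as $\Sm$, and the constancy theorem shows that such a current equals $\Sm$. Theorem \ref{main3} is proved.

\subsection{Non-Existence}

We prove Theorem \ref{main2}. Constants $C$ below depend only on $n$ and $m$.

\subsubsection{The Boundary Data}
Write $x=(x',x_n)\in\BR^{n-1}\times\BR$, and let $\omega(x')=\frac14(x_1^2-x_2^2)$. This polynomial is harmonic, and it is available because $n\geq3$. For small $\dt>0$, set $H=1/\dt$ and $\zeta(t)=\sinh t/\sinh H$. Define
\begin{align*}
\Om&=\{x:|x'|^2+(x_n/\dt-\omega(x'))^2<1\} ~,\\
U&=\{(x',t):|x'|^2+\zeta(t)^2<1\} ~.
\end{align*}
The defining function of $\Om$ has positive definite Hessian on $\ol\Om$, because the eigenvalues of $D^2\omega$ are at most $\frac12$ in absolute value. So $\Om$ is uniformly convex. The domain $U$ is convex, and $B_1\subset U\subset B_{H+1}$.

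The map $(x',t)\mapsto(x',\dt(\omega(x')+\zeta(t)))$ is an analytic diffeomorphism from $\ol U$ onto $\ol\Om$. Let $t(x)$ be the last component of its inverse, and put
\[ \phi(x)=\big(t(x),\,\dt\cos t(x),\,0,\ldots,0\big) ~. \]
Then $\rank\dd\phi\equiv1$. Let $\Gm$ be the graph of $\phi|_{\pl\Om}$. Now interchange the coordinates $x_n$ and $y_1=t$. In the new splitting, $\Gm$ is the graph over $\pl U$ of
\begin{align}
\dt\,(\omega+\zeta,\ \cos t,\ 0,\ldots,0) ~. \label{data}
\end{align}

\subsubsection{The Spanning Submanifold}
On $\{|x'|\leq2,\ |t|\leq H+1\}$, the derivatives of each order of $|x'|^2+\zeta^2$ are bounded independently of $\dt$. On $\pl U$ its gradient has squared length at least $4(1-\zeta^2+\zeta^4)\geq3$. The function $1-|x'|^2$ is a barrier for the Laplacian on $U$. Hence the $C^{2,1/2}$ Schauder estimate for the Dirichlet problem for $\Dt$ on $U$ holds with a constant independent of $\dt$.

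Write \eqref{MSS} on $U$ as $\Dt w=(\dt^{ij}-g^{ij})\pl_i\pl_jw$, where repeated indices are summed. The right hand side is of cubic order in $w$. For small $\dt$, the contraction mapping principle gives a solution $w=(h,k,0,\ldots,0)$ with boundary values \eqref{data} and
\[ \|w\|_{C^{2,1/2}(\ol U)}\leq C\dt ~. \]
Let $M$ be its graph. Since $C^2\dt^2<1/(2H+3)$ for small $\dt$, Theorem \ref{main3} applies to $M$.

Suppose that $f\in C^2(\Om)\cap C^0(\ol\Om)$ solves \eqref{MSS} with boundary values $\phi$. Then the graph of $f$ lies in $\ol M$. The continuous map $x\mapsto(x',f^1(x))$ from $\ol\Om$ to $\ol U$ is a homeomorphism between the boundaries, so it is onto. Thus $\ol M$ is exactly the graph of $f$, and $(x',t)\mapsto(x',h(x',t))$ is injective. On each segment $x'=\mathrm{const}$, the function $h$ is therefore monotone. Its values at the endpoints show that it increases. So the existence of $f$ implies
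\begin{align}
\pl_th\geq0\quad\text{on }U ~. \label{mono}
\end{align}

\subsubsection{The Fold}
We show that \eqref{mono} fails for some arbitrarily small $\dt$. Write $h=\dt\omega+\dt^3v$. Since $\Dt\omega=0$,
\begin{align}
g^{ij}\pl_i\pl_jv=\dt^{-2}(\dt^{ij}-g^{ij})\,\pl_i\pl_j\omega\ \text{ in }U ~,\qquad v=\dt^{-2}\zeta\ \text{ on }\pl U ~. \label{eqv}
\end{align}
Here $\dt^{ij}-g^{ij}=\pl_ih\,\pl_jh+\pl_ik\,\pl_jk+O(\dt^4)$. In particular, the right hand side of the equation is bounded in $C^{1/2}$.

Let $\psi=(2-|x'|^2)\cosh(t/2)$. For $|x'|\leq1$ we have $\Dt\psi\leq-3\cosh(t/2)$ and $|D^2\psi|\leq C\cosh(t/2)$. So $g^{ij}\pl_i\pl_j\psi\leq0$ for small $\dt$. Moreover, $|\zeta|\leq\psi/\cosh(H/2)$ on $\ol U$. The maximum principle gives
\begin{align}
|v|\leq C(1-|x'|^2)+\frac{\psi}{\dt^2\cosh(H/2)} ~. \label{vbound}
\end{align}

As $\dt\to0$, the domains $U$ exhaust the cylinder $\mathcal C=\{|x'|<1\}\times\BR$, and the last term in \eqref{vbound} tends to zero locally uniformly. By interior Schauder estimates, along a sequence $\dt\to0$ we have
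\[ v\to v_0 ~,\qquad h/\dt\to\omega ~,\qquad k/\dt\to k_0\qquad\text{in }C^2_{\mathrm{loc}}(\mathcal C) ~. \]
The function $v_0$ is bounded and vanishes on $\pl\mathcal C$. The function $k_0$ is bounded and harmonic, and the uniform Lipschitz bound shows that it equals $\cos t$ on $\pl\mathcal C$.

Comparison with $\vep\psi$ shows that a bounded harmonic function on $\mathcal C$ with zero boundary values vanishes. Hence $k_0=b(|x'|)\cos t$, where $b$ is the radial solution of $\Dt b=b$ on $\BR^{n-1}$ with $b(1)=1$. Note that $b'>0$ on $(0,1]$. The limit of \eqref{eqv} is
\[ \Dt v_0=\pl_i\omega\,\pl_j\omega\,\pl_i\pl_j\omega+\frac{x_1^2-x_2^2}{2|x'|^2}\,b'(|x'|)^2\cos^2t ~. \]
The right hand side is $\pi$-periodic in $t$ and is not independent of $t$. By the same uniqueness statement, $v_0$ is $\pi$-periodic in $t$, and it cannot be independent of $t$. So $\pl_tv_0<0$ at some point of $\mathcal C$.

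At that point, $\pl_th=\dt^3\pl_tv<0$ for all small $\dt$ in the sequence. This contradicts \eqref{mono}. For such $\dt$ the Dirichlet problem has no solution, and Theorem \ref{main2} is proved.

\begin{thebibliography}{99}

\bibitem{AS96} L.~Ambrosio and H.~M.~Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom. \textbf{43} (1996), 693--737.

\bibitem{B14} S.~Brendle, \emph{Two-point functions and their applications in geometry}, Bull. Amer. Math. Soc. \textbf{51} (2014), 581--596.

\bibitem{C58} E.~Calabi, \emph{An extension of E.~Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem{CL26} W.-C.~Chen and C.-K.~Lien, \emph{The exact comass criterion for the Tsai--Wang form}, arXiv:2609.39159.

\bibitem{DJX23} Q.~Ding, J.~Jost and Y.~L.~Xin, \emph{Existence and non-existence of minimal graphs}, arXiv:1701.01674.

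\bibitem{JS68} H.~Jenkins and J.~Serrin, \emph{The Dirichlet problem for the minimal surface equation in higher dimensions}, J. Reine Angew. Math. \textbf{229} (1968), 170--187.

\bibitem{L96} R.~S.~Laugesen, \emph{Injectivity can fail for higher-dimensional harmonic extensions}, Complex Variables Theory Appl. \textbf{28} (1996), 357--369.

\bibitem{LO77} H.~B.~Lawson and R.~Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math. \textbf{139} (1977), 1--17.

\bibitem{LOT19} Y.-I.~Lee, Y.~S.~Ooi and M.-P.~Tsui, \emph{Uniqueness of minimal graph in general codimension}, J. Geom. Anal. \textbf{29} (2019), 121--133.

\bibitem{LT14} Y.-I.~Lee and M.-P.~Tsui, \emph{Stability of the minimal surface system and convexity of area functional}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3357--3371.

\bibitem{LW03} Y.-I.~Lee and M.-T.~Wang, \emph{A stability criterion for nonparametric minimal submanifolds}, Manuscripta Math. \textbf{112} (2003), 161--169.

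\bibitem{LW08} Y.-I.~Lee and M.-T.~Wang, \emph{A note on the stability and uniqueness for solutions to the minimal surface system}, Math. Res. Lett. \textbf{15} (2008), 197--206.

\bibitem{LYZ23} M.~Li, L.~Yang and T.~Zhu, \emph{A note on the uniqueness of minimal maps into $\BR^n$ via singular values}, arXiv:2311.11075.

\bibitem{MS24} C.~Mooney and O.~Savin, \emph{Solutions to the minimal surface system with large singular sets}, arXiv:2411.14376.

\bibitem{O86} R.~Osserman, \emph{A Survey of Minimal Surfaces}, 2nd ed., Dover, 1986.

\bibitem{TTW22} C.-J.~Tsai, M.-P.~Tsui and M.-T.~Wang, \emph{A new monotone quantity in mean curvature flow implying sharp homotopic criteria}, arXiv:2301.09222.

\bibitem{TTW23} C.-J.~Tsai, M.-P.~Tsui and M.-T.~Wang, \emph{Mean curvature flows of two-convex Lagrangians}, arXiv preprint, February 2023.

\bibitem{TW26} C.-J.~Tsai and M.-T.~Wang, \emph{Calibrating forms for minimal graphs in arbitrary codimension}, arXiv:2604.04336.

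\bibitem{TW04} M.-P.~Tsui and M.-T.~Wang, \emph{Mean curvature flows and isotopy of maps between spheres}, Comm. Pure Appl. Math. \textbf{57} (2004), 1110--1126.

\bibitem{W03r} M.-T.~Wang, \emph{Remarks on a class of solutions to the minimal surface system}, arXiv:math/0303041.

\bibitem{W04} M.-T.~Wang, \emph{The Dirichlet problem for the minimal surface system in arbitrary dimensions and codimensions}, Comm. Pure Appl. Math. \textbf{57} (2004), 267--281.

\bibitem{Wh94} B.~White, \emph{A strong minimax property of nondegenerate minimal submanifolds}, J. Reine Angew. Math. \textbf{457} (1994), 203--218.

\bibitem{Wh10} B.~White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. \textbf{18} (2010), 421--432.

\end{thebibliography}

\end{document}
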